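\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Testing Gap $k$-planarity is NP-complete for a Gap of $n^{1/2-\epsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\epsilon>0$, we show that it is NP-hard to distinguish $1$-planar graphs of order $n$ from graphs with local crossing number at least $n^{1/2-\epsilon}$, even among graphs of treewidth at most three. In particular, the local crossing number has no polynomial-time $n^{1/2-\epsilon}$-approximation algorithm unless P $=$ NP. Urschel and Wellens proved hardness for a gap of two, and Gima, Kobayashi, and Okada for every constant gap. Our instances have at most $n^{\epsilon}$ vertices of degree greater than two, and we show that on such graphs a gap of $2n^{1/2+4\epsilon}$ can be decided in polynomial time. We also determine, up to a constant factor, how well a single drawing can approximate both the crossing number and the local crossing number, answering a question of Urschel and Wellens.
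\end{abstract}

\maketitle

\section{Introduction}

Most graphs that need to be drawn in practice are not planar, and much of the theory of graph drawing is concerned with keeping their crossings under control (see \cite{didimo,schaefersurvey} for surveys). Two measures are in common use. The crossing number $cr(D)$ of a drawing $D$ counts all of its crossings, while the local crossing number $lcr(D)$ is the largest number of crossings on a single edge. Their minima over all drawings of a graph $G$ are written $cr(G)$ and $lcr(G)$, and a drawing or graph with local crossing number at most $k$ is called $k$-planar.

Both quantities are hard to compute, but in different ways. Computing $cr(G)$ is NP-hard \cite{gj}, yet $cr(G)\le k$ can be tested in polynomial time for every fixed $k$ \cite{grohe}. By contrast, testing $1$-planarity is already NP-complete \cite{gb,km}, even for planar graphs with one added edge \cite{cm} and for graphs of bounded bandwidth \cite{bce}. Urschel and Wellens \cite{uw} showed that, for every $k\ge1$, it is NP-complete to distinguish $lcr(G)\le k$ from $lcr(G)\ge 2k$, and raised the question of how well the local crossing number can be approximated.

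The strongest previous answer that we know of is due to Gima, Kobayashi, and Okada \cite{gko}. Building on \cite{kow}, they ruled out every constant approximation factor, even for graphs with a feedback vertex set of size two (and so of treewidth at most three). Their gap is inherited from the hardness of approximating the bandwidth of a tree \cite{dfu}. Bandwidth has a randomized polylogarithmic approximation algorithm \cite{feige}, so one cannot expect to inherit a polynomial gap in this way.

\subsection{Our Contributions}
For a function $g$, consider the following decision problem.

\medskip
\begin{quote}
{\bf $g(n)$-GAP $k$-PLANARITY}\\
{\bf Input:} A graph $G$ of order $n$, promised to satisfy $lcr(G)\le k$ or $lcr(G)\ge g(n)\,k$.\\
{\bf Output:} TRUE in the first case and FALSE in the second.
\end{quote}
\medskip

\noindent We prove that this problem is NP-complete for $g(n)=n^{1/2-\epsilon}$, for all fixed $k\ge 1$ and $0<\epsilon<1/2$ (Theorem \ref{thm:main}). The hard instances have treewidth at most three, which is best possible because graphs of treewidth two are planar. Unlike the instances of \cite{gko}, they do not have a feedback vertex set of bounded size. For fixed $k$ the planarization of a $k$-planar drawing is a certificate of membership in NP, so only hardness needs proof.

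The argument has two steps. We first show that the following problem, in which crossings are not counted at all, is NP-hard.

\medskip
\begin{quote}
{\bf RED-BLUE PLANARITY}\\
{\bf Input:} A graph $H$ whose edges are colored red, blue, and black.\\
{\bf Output:} TRUE if $H$ has a drawing in which every crossing is between two red edges or two blue edges, and FALSE if it does not.
\end{quote}
\medskip

\noindent We then replace each edge by a bundle of paths whose number and length depend on its color. Permitted crossings can be carried out in a $1$-planar way, while a single forbidden crossing puts nearly $\sqrt n$ crossings on some edge. The reduction starts from an exact problem and does not use the PCP theorem.

Several ingredients come from earlier work. Bannister, Cabello, and Eppstein \cite{bce} introduced a colored version of $1$-planarity with the same rule for which edges may cross, and enforced the colors in $1$-planar drawings with grids of different sizes. A sphere cut up by paths between two poles appears in \cite{uw}, following \cite{gb}, and bundles of varying width and length appear in \cite[Section 4]{uw}. The use of tree bandwidth follows \cite{kow,gko}. The main new idea is to measure distance by the number of color changes along a path. This measure stays meaningful however often each edge is crossed, which is what allows the gap to be amplified.

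We complement the hardness result with an algorithm. Our instances have at most $n^\epsilon$ vertices of degree greater than two, and on all such graphs $2n^{1/2+4\epsilon}$-gap $k$-planarity is in P (Corollary \ref{cor:easy}). In this sense the exponent $1/2$ is optimal for graphs with few such vertices. We do not prove that it is optimal for all graphs.

Finally, we show that every non-planar graph of order $n$ has a drawing $D$ with $cr(D)\,lcr(D)\le 2\sqrt n\; cr(G)\,lcr(G)$ (Theorem \ref{thm:ratio}). This improves the factor $O(n)$ of \cite{uw} and matches the lower bound proved there.

\section{Definitions}

All graphs are finite and simple. The \emph{length} of a path is its number of edges, and a \emph{branch vertex} is a vertex of degree at least three. The \emph{bandwidth} $bw(T)$ of a graph $T$ of order $p$ is the least $b$ for which some bijection $\pi:V(T)\to\{1,\dots,p\}$ satisfies $|\pi(i)-\pi(j)|\le b$ for all edges $(i,j)$. Logarithms are in base two.

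A \emph{drawing}, in the plane or equivalently on the sphere, represents vertices by distinct points and edges by simple piecewise smooth arcs that contain no vertex other than their ends. Two edges share finitely many interior points, each of which is a proper \emph{crossing}, and no three edges share an interior point. As in \cite{uw}, adjacent edges may cross and two edges may cross repeatedly, with every crossing counted. A \emph{face} is a component of the complement of the drawing. In a \emph{straight-line} drawing every edge is a line segment. In a \emph{one-bend} drawing every edge consists of two line segments, possibly collinear, whose common end (the \emph{bend}) is not a crossing.

A \emph{colored graph} is a graph with edges colored red, blue, and black. A drawing of it is \emph{legal} if every crossing is between two red edges or two blue edges. In particular, black edges are uncrossed.

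We use two standard observations. First, a drawing of a subdivision of $H$ gives a drawing of $H$, by forgetting the subdivision vertices and cutting out any loops formed by self-crossings. Two edges cross in the result only if the corresponding paths did. Second, if two edges cross twice, then exchanging their arcs between these crossings and cutting out loops lowers the total number of crossings, and leaves uncrossed edges uncrossed. Hence, if a drawing has the fewest crossings among those leaving a given set of edges uncrossed, then any two of its edges cross at most once.

\section{Testing $n^{1/2-\epsilon}$-Gap $k$-planarity is NP-complete}

We reduce from the problem of deciding whether $bw(T)\le b$ for a given tree $T$ and integer $b$, which is NP-complete \cite{ggjk}. We may assume that $V(T)=\{1,\dots,p\}$, $p\ge2$, and $1\le b\le p$.

The colored graph $H_{T,b}$ has two vertices $t,c$, three vertices $u_i,v_i,w_i$ for each $i\in V(T)$, and the following edges and paths:
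\begin{itemize}
\item a black edge $(t,c)$;
\item for each $i$, a black $4$-cycle $C_i=c\,u_i\,v_i\,w_i$;
\item for each $i$, two red edges $(t,u_i)$, $(t,w_i)$ and a blue edge $(t,v_i)$, which we call the $i^{th}$ \emph{spoke};
\item for each edge $(i,j)$ of $T$, a path $Q_{ij}$ of length $2b+1$ from $v_i$ to $v_j$ with new inner vertices, whose edges are alternately blue and red, beginning and ending with blue.
\end{itemize}
In total there are $1+7p+(2b+1)(p-1)$ edges. Figure \ref{fig:H} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=3,yscale=1.3]
\coordinate (t) at (2,2.4);
\coordinate (c) at (2,-1.2);
\draw[very thick] (t) .. controls (-0.2,1.6) and (-0.2,-1.2) .. (c);
\foreach \i in {1,2,3}{
  \coordinate (u\i) at (\i-0.333,0);
  \coordinate (v\i) at (\i,0);
  \coordinate (w\i) at (\i+0.333,0);
  \draw[very thick] (c)--(u\i)--(w\i)--(c);
  \draw[red,dashed] (u\i)--(t)--(w\i);
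  \draw[blue] (t)--(v\i);
  \node[below right,inner sep=2pt] at (v\i) {\small $v_{\i}$};
}
\coordinate (x1) at (1.4375,0.6);
\coordinate (x2) at (1.8125,0.6);
\coordinate (x3) at (2.1875,0.6);
\coordinate (x4) at (2.5625,0.6);
\draw[blue] (v1)--(x1) (x2)--(x3) (x4)--(v3);
\draw[red,dashed] (x1)--(x2) (x3)--(x4);
\foreach \z in {t,c,u1,v1,w1,u2,v2,w2,u3,v3,w3,x1,x2,x3,x4}
  \node[circle,fill,inner sep=1.1pt] at (\z) {};
\node[above] at (t) {$t$};
\node[below] at (c) {$c$};
\end{tikzpicture}
\caption{Part of a legal drawing of $H_{T,b}$ with $p=3$ and $b=2$. Black edges are bold and red edges are dashed. Of the paths $Q_{ij}$, only $Q_{13}$ is shown.}
\label{fig:H}
\end{figure}

Informally, the cycles $C_i$ can be arranged around $c$ in any order, and the edge $(t,c)$ makes this order linear. Each spoke is fenced in by two red edges, so a path traveling from one spoke to the next has to turn red and then blue again. The path $Q_{ij}$ has enough color changes to do this only $b$ times.

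\begin{theorem}\label{thm:colored}
Red-blue planarity is NP-hard.
\end{theorem}

The theorem follows from the next two lemmas, one for each direction of the reduction.

\begin{lemma}\label{lm:yes}
If $bw(T)\le b$, then $H_{T,b}$ has a legal one-bend drawing.
\end{lemma}

\begin{proof}
Relabel $T$ so that $|i-j|\le b$ for every edge $(i,j)$. Put
$$t=(0,1),\quad c=(0,-1),\quad u_i=(i-\tfrac13,0),\quad v_i=(i,0),\quad w_i=(i+\tfrac13,0),$$
and draw all edges outside the paths $Q_{ij}$ as line segments. The black edges do not cross each other, and they lie on the vertical axis or in the closed lower half-plane.

For $a=1,\dots,2p+1$, let $W_a$ be the open triangle with corners $t$ and $(\frac a2\pm\frac14,0)$. Call $W_a$ blue if $a$ is even and red if $a$ is odd. These triangles are disjoint from each other and from the black edges, and consecutive triangles have a common side. The edges $(t,u_i)$, $(t,v_i)$, $(t,w_i)$ run through $W_{2i-1}$, $W_{2i}$, $W_{2i+1}$, respectively.

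Let $(i,j)$ be an edge of $T$ with $i<j$, and write $Q_{ij}=x_0\,x_1\dots x_{2b+1}$, where $x_0=v_i$ and $x_{2b+1}=v_j$. Since $2\le 2j-2i\le 2b$, there is a sequence $2i=a_0,a_1,\dots,a_{2b}=2j$ in $\{2i,\dots,2j\}$ whose consecutive terms differ by one. For $s=1,\dots,2b$, place $x_s$ in the interior of the common side of $W_{a_{s-1}}$ and $W_{a_s}$. For $s=0,\dots,2b$, draw $(x_s,x_{s+1})$ as two segments with a bend in $W_{a_s}$. By convexity the interior of this edge lies in $W_{a_s}$, and since $a_s\equiv s \pmod 2$, the edge and the triangle have the same color.

Choosing the new points generically, and marking an uncrossed point of each straight edge as its bend, we obtain a one-bend drawing. The interior of every red or blue edge lies in a triangle of its own color, so the drawing is legal.
\end{proof}

\begin{lemma}\label{lm:no}
If $H_{T,b}$ has a legal drawing, then $bw(T)\le b$.
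\end{lemma}

\begin{proof}
Fix a legal drawing on the sphere. Each $C_i$ is an uncrossed simple closed curve. The graph $H_{T,b}-V(C_i)$ is connected and contains an end of every edge outside $C_i$, so the rest of the drawing lies on one side of $C_i$. The other side is a face $F_i$. The faces $F_1,\dots,F_p$ have different boundaries, and are therefore disjoint. Choose a simple arc $A_i$ from $c$ to $v_i$ with interior in $F_i$.

The union of the red edges $(t,u_i)$ and $(t,w_i)$ contains a simple arc from $u_i$ to $w_i$, even if these two edges cross. Together with the uncrossed edges $(w_i,c)$ and $(c,u_i)$, this arc forms a simple closed curve $Z_i$.

We claim that $Z_i$ separates $v_i$ from $v_j$ for all $j\ne i$. In a small neighborhood of $c$ the curves $Z_i$ and $C_i$ coincide. They divide the neighborhood into two sectors, which lie on opposite sides of $Z_i$, and one of which is contained in $F_i$. The arc $A_i$ leaves $c$ through this sector. As $F_j$ is disjoint from $F_i$, the arc $A_j$ leaves through the other. Neither arc meets $Z_i$ again, and the claim follows.

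Let $R_i$ be the open side of $Z_i$ containing $v_i$. The curve $Z_i$ is contained in red and black edges, and no blue edge ends at $c$, $u_i$, or $w_i$. So a blue edge can meet $Z_i$ only at $t$, and, ignoring the point $t$, it is either contained in $R_i$ or disjoint from it. By the claim, the $i^{th}$ spoke is contained in $R_i$ and all other spokes are disjoint from $R_i$. A blue edge that meets the $i^{th}$ spoke at a point other than $t$ is then contained in $R_i$ as well. We conclude that
\begin{enumerate}[(i)]
\item no two spokes cross, and
\item each blue edge of a path $Q_{ij}$ meets at most one spoke, whether at a crossing or at an end.
\end{enumerate}

Let $M_0$ be the edge $(t,c)$, and let $M_i$ be the union of $A_i$ and the $i^{th}$ spoke. By (i), $M_0,\dots,M_p$ are simple arcs from $c$ to $t$ with disjoint interiors. List them in clockwise order around $c$, with $M_0$ in position zero, and let $\pi(i)\in\{1,\dots,p\}$ be the position of $M_i$.

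Consider an edge $(i,j)$ of $T$ with $\pi(i)<\pi(j)$. If $\pi(i)<\pi(l)<\pi(j)$, then the simple closed curve $M_0\cup M_l$ separates $v_i$ from $v_j$, and so $Q_{ij}$ meets it. The path $Q_{ij}$ avoids the vertices $t,c,v_l$, the black edge $M_0$, and the face $F_l$. It must therefore cross the $l^{th}$ spoke, and it can only do so with a blue edge. In addition, its first and last edges are blue and meet the $i^{th}$ and $j^{th}$ spokes. Thus the $b+1$ blue edges of $Q_{ij}$ together meet at least $\pi(j)-\pi(i)+1$ spokes, and (ii) gives $\pi(j)-\pi(i)\le b$.
\end{proof}

We now remove the colors. Let $H$ be a colored graph with $q\ge1$ edges, and let $K$ be a positive integer. The graph $H[K]$ is obtained from $H$ by replacing
\begin{itemize}
\item each red edge by one path of length $4q$,
\item each blue edge by $K$ paths of length $4qK$, and
\item each black edge by $K$ paths of length $2$.
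\end{itemize}
These paths have the same ends as the edge they replace, and each has its own new inner vertices. We call them the \emph{strands} of that edge. The point of this choice is that red and black edges have short strands, blue and black edges have many strands, and every forbidden crossing pairs an edge of the first kind with an edge of the second.

\begin{lemma}\label{lm:bundle}
If $H$ has a legal one-bend drawing, then $H[K]$ has a straight-line $1$-planar drawing. If $H$ has no legal drawing, then
$$lcr(H[K])\ge \frac{K}{4q^2}.$$
\end{lemma}

\begin{proof}
Take a legal one-bend drawing of $H$. Any two edges cross at most four times. Draw each red strand along its edge. For each blue or black edge, choose $K$ points near its bend on the line bisecting the angle at the bend, and join each of them to both ends of the edge by segments. The two ends lie on opposite sides of this line, so the resulting $K$ strands meet only at their ends. If the points are close enough to the bends, then strands of distinct edges $e$ and $f$ cross once near each crossing of $e$ and $f$, and nowhere else.

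Consequently black strands are uncrossed, red strands have at most $4(q-1)$ crossings, and blue strands have at most $4(q-1)K$ crossings. Each strand thus has enough inner vertices to put one at its bend and one between every two consecutive crossings. Placing the remaining vertices at uncrossed points gives a straight-line $1$-planar drawing.

For the second statement, suppose that $D$ is a drawing of $H[K]$ with $lcr(D)<K/(4q^2)$. For each edge $e$ of $H$, independently choose a strand $P_e$ uniformly at random. For a red or black edge $e$, let $X_e$ be the number of crossings between $P_e$ and the strands $P_f$ with $f\ne e$ blue or black. Condition on $P_e$. This strand has length at most $4q$, so it has at most $4q\,lcr(D)$ crossings. Any given strand of a blue or black edge $f\neq e$ is chosen with probability $1/K$. Hence
$$\mathbb{E}\Big[\sum_e X_e\Big]\le q\cdot\frac{4q\,lcr(D)}{K}<1,$$
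and for some choice of strands every $X_e$ is zero. These strands form a subdivision of $H$ with no red-blue, red-black, black-blue, or black-black crossing between distinct strands. They therefore give a legal drawing of $H$.
\end{proof}

Our main result follows by taking $K$ to be a large power of $q$.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $0<\epsilon<1/2$, $n^{1/2-\epsilon}$-gap $k$-planarity is NP-complete. Moreover, among graphs $G$ of order $n$ with treewidth at most three and at most $n^\epsilon$ branch vertices, it is NP-hard to distinguish those with a straight-line $1$-planar drawing from those with $lcr(G)\ge k\,n^{1/2-\epsilon}$.
\end{theorem}

\begin{proof}
Let $H=H_{T,b}$ have $q$ edges, and let $G=H[K]$ have order $n$. Since $H$ is connected and contains a cycle, it has at most $q$ vertices, and so $G$ has at most $q$ branch vertices. The graph $H-\{t,c\}$ is a tree, namely a subdivision of $T$ with two leaves added at each original vertex. Thus $H$ has treewidth at most three. Gluing a cycle onto an edge preserves this bound, as does deleting an edge, so $G$ also has treewidth at most three.

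Each edge of $H$ contributes fewer than $4qK^2$ new vertices to $G$, and a blue edge contributes at least $K^2$. Therefore
\begin{equation}\label{eq:size}
K^2\le n\le 4q^2K^2 .
\end{equation}
If $bw(T)\le b$, then $G$ has a straight-line $1$-planar drawing by Lemmas \ref{lm:yes} and \ref{lm:bundle}. If $bw(T)>b$, then Lemmas \ref{lm:no} and \ref{lm:bundle} give
\begin{equation}\label{eq:gap}
lcr(G)\ge\frac{K}{4q^2}\ge\frac{\sqrt n}{8q^3}.
\end{equation}
Now set $K=(2kq)^{\lceil 2/\epsilon\rceil}$. Then $G$ can be constructed in polynomial time, and $n^\epsilon\ge K^{2\epsilon}\ge(2kq)^4\ge 8kq^3$. It follows that $G$ has at most $n^\epsilon$ branch vertices, and that the right side of \eqref{eq:gap} is at least $k\,n^{1/2-\epsilon}$.
\end{proof}

The \emph{rectilinear local crossing number} is the minimum of $lcr(D)$ over straight-line drawings. It is never less than $lcr(G)$, so Theorem \ref{thm:main} with $k=2$ applies to both parameters.

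\begin{corollary}
Unless P $=$ NP, for no $\epsilon>0$ is there a polynomial-time $n^{1/2-\epsilon}$-approximation algorithm for the local crossing number or the rectilinear local crossing number, even on graphs of treewidth at most three.
\end{corollary}

The exponential time hypothesis (ETH) \cite{ip} implies that $3$-SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$. Under this assumption, the loss of $n^\epsilon$ becomes polylogarithmic.

\begin{corollary}\label{cor:eth}
Assuming ETH, there is a constant $C$ such that no polynomial-time algorithm distinguishes $lcr(G)\le1$ from $lcr(G)\ge\sqrt n/\log^C n$ for all large $n$, even on graphs with treewidth at most three and at most $\log^C n$ branch vertices.
\end{corollary}

\begin{proof}
A $3$-SAT formula on $\nu\ge 2$ variables has $O(\nu^3)$ distinct clauses. It therefore reduces to a pair $(T,b)$ for which $H_{T,b}$ has $q\le\nu^a$ edges, where $a\ge1$ is an absolute constant. Take $K=2^{\lceil\sqrt\nu\rceil}$ in the construction above. By \eqref{eq:size}, we have $n=2^{O(\sqrt\nu)}$ and $\log n\ge2\sqrt\nu$, so $q\le 8q^3\le\log^{6a}n$. By \eqref{eq:gap}, an algorithm as in the statement with $C=6a$ would decide the formula in time $2^{O(\sqrt\nu)}$.
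\end{proof}

\section{Testing larger gaps in graphs with few branch vertices}

In this section we show that the instances of Theorem \ref{thm:main} become easy once the gap is slightly larger than $\sqrt n$. The same is true of any construction that replaces the edges of a small graph by bundles of paths, whatever their number and length.

\begin{theorem}\label{thm:alg}
There is a polynomial-time algorithm which, given an integer $k\ge1$ and a graph $G$ with $m$ edges and $h$ branch vertices, correctly reports either that $lcr(G)>k$ or that $lcr(G)\le h^4\sqrt{km}$.
\end{theorem}

The proof reduces the problem to red-blue planarity with no blue edges, which is known to be tractable.

\begin{theorem}[Schaefer, \cite{schaeferpartial}]\label{thm:partial}
Given a graph $S$ and a set $F\subseteq E(S)$, one can decide in polynomial time whether $S$ has a drawing in which no edge of $F$ is crossed.
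\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
If $h\le1$, then $G$ is planar, so assume $h\ge2$. Put
$$s=\binom h2,\qquad x=\sqrt{km},\qquad \ell=\sqrt{m/k},$$
so that $k\ell=m/\ell=x$. A \emph{link} is a path between two distinct branch vertices whose inner vertices all have degree two. Distinct links share no edge or inner vertex. The edges lying in no link form paths and cycles that meet the rest of $G$ in at most one vertex. These can be added to any drawing without crossings, so we ignore them.

Call a link \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. There are at most $m/\ell=x$ long links. Let $S$ be the graph on the branch vertices in which two vertices are adjacent if a short link joins them. It has at most $s$ edges. Let $F$ be the set of edges of $S$ whose ends are joined by more than $sx$ short links. The algorithm applies Theorem \ref{thm:partial} to $S$ and $F$. It reports $lcr(G)\le h^4x$ if $S$ can be drawn with $F$ uncrossed, and $lcr(G)>k$ otherwise.

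Suppose first that $G$ has a $k$-planar drawing. For each edge of $S$, independently choose one of its short links uniformly at random. The link chosen for $e$ has at most $k\ell=x$ crossings, and any given link of an edge $f\in F\setminus\{e\}$ is chosen with probability less than $1/(sx)$. Summing over $e$, the expected number of crossings between distinct chosen links, at least one of which belongs to an edge of $F$, is less than one. So $S$ can be drawn with $F$ uncrossed. This shows that the report $lcr(G)>k$ is always correct.

Suppose next that $S$ can be drawn with $F$ uncrossed, and take such a drawing with the fewest crossings. Any two edges cross at most once, so the crossings cut each edge into at most $s$ pieces. Fix a point $o$ in some face. Join $o$ to each branch vertex $v$ by an arc $\gamma_v$, in general position, that crosses $S$ as few times as possible. Subject to this, minimize the number of crossings among these arcs.

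No $\gamma_v$ returns to a face that it has left, since it could then be shortcut. Hence $\gamma_v$ crosses each piece at most once, and each edge of $S$ at most $s$ times. Furthermore, no two of the arcs cross. If they did, we could exchange their portions between $o$ and the crossing and cut out any loops. This would not increase their combined number of crossings with $S$, so both would remain optimal, and it would lower the number of crossings among the arcs.

Thicken the edges of $S$ and the arcs $\gamma_v$ into narrow ribbons. Draw the short links side by side in the ribbons of their edges. Draw a long link with ends $u,v$ along the ribbon of $\gamma_u$, across a chord of a small disc around $o$, and back along the ribbon of $\gamma_v$, keeping the links within each ribbon parallel. Two long links then cross at most once, and a long link crosses a short link at most $2s$ times.

Each crossed edge of $S$ has at most $sx$ short links, so a short link has at most $s\cdot sx+2s\cdot x$ crossings. There are at most $m$ links in all, so a long link has at most $2sm$ crossings. It has more than $\ell$ edges, and spreading its crossings evenly among them leaves at most $2sm/\ell+1=2sx+1$ on each. Since $x\ge1$, we obtain $lcr(G)\le(s+1)^2x\le h^4x$.
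\end{proof}

A graph of order $n$ with $h$ branch vertices has at most $2n+\binom h2$ edges, which is at most $3n$ if $h\le\sqrt n$. This gives the following counterpart to Theorem \ref{thm:main}.

\begin{corollary}\label{cor:easy}
For all $k\ge1$ and $0<\epsilon<1/2$, $2n^{1/2+4\epsilon}$-gap $k$-planarity can be decided in polynomial time on graphs with at most $n^\epsilon$ branch vertices.
\end{corollary}

Likewise, on the graphs of Corollary \ref{cor:eth}, a gap of $O(\sqrt n\log^{4C}n)$ can be decided in polynomial time. Assuming ETH, the threshold between hard and easy gaps for that class is therefore $\sqrt n$, up to polylogarithmic factors.

\section{Crossing number vs local crossing number}

For a non-planar graph $G$, Urschel and Wellens measured the conflict between the two crossing parameters by
$$r(G)=\min_D\ \frac{cr(D)}{cr(G)}\cdot\frac{lcr(D)}{lcr(G)},$$
with $D$ ranging over the drawings of $G$. They proved that the largest value of $r(G)$ over non-planar graphs of order $n$ is $\Omega(\sqrt n)$ and $O(n)$, and asked for its order of growth \cite[Section 4 and Question 3]{uw}. We show that their lower bound is tight.

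\begin{theorem}\label{thm:ratio}
Every non-planar graph $G$ of order $n$ satisfies $r(G)\le2\sqrt n$. Consequently, the maximum of $r(G)$ over these graphs is $\Theta(\sqrt n)$.
\end{theorem}

The upper bound in \cite{uw} applies the crossing lemma to a drawing that minimizes the crossing number. We follow that argument, but also take into account a drawing that minimizes the local crossing number.

\begin{theorem}[Crossing Lemma, \cite{acns,leighton}]\label{thm:crossing}
A graph $G$ with $n$ vertices and $m\ge4n$ edges has $cr(G)\ge m^3/(64n^2)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $G$ have $m$ edges, and choose drawings with $cr(D_1)=cr(G)$ and $lcr(D_2)=lcr(G)$. Any two edges cross at most once in $D_1$, so $lcr(D_1)\le\min\{cr(G),m\}$. Every crossing lies on two edges, so $cr(D_2)\le m\,lcr(G)/2$. Multiplying the bounds on $r(G)$ given by these two drawings,
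$$r(G)^2\le\frac{\min\{cr(G),m\}}{lcr(G)}\cdot\frac{m\,lcr(G)}{2\,cr(G)}=\min\left\{\frac m2,\ \frac{m^2}{2\,cr(G)}\right\}.$$
If $m\le8n$, the first term is at most $4n$. If $m>8n$, then by Theorem \ref{thm:crossing} the second term is at most $32n^2/m<4n$.
\end{proof}

\section{Concluding Remarks and Open Questions}

Gap $k$-planarity remains NP-complete for a gap of nearly $\sqrt n$, and this is essentially the largest hard gap for graphs with few branch vertices. Our algorithm gives nothing when there are many branch vertices, and our hard instances rely on vertices of large degree and on many disjoint cycles. This leaves the following questions.

\medskip
\begin{enumerate}[{Question} 1:]
\item Is there a polynomial-time $n^{1/2+o(1)}$-approximation algorithm for the local crossing number of an arbitrary graph?
\medskip
\item Is the local crossing number hard to approximate within a polynomial factor on graphs of bounded degree?
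\medskip
\item Is it hard to approximate within a polynomial factor on graphs with a feedback vertex set of bounded size?
\end{enumerate}

{\small
\begin{thebibliography}{99}

\bibitem{acns} M. Ajtai, V. Chv\'atal, M. M. Newborn, and E. Szemer\'edi. Crossing-free subgraphs. \emph{Annals of Discrete Mathematics}, 12:9--12, 1982.

\bibitem{bce} M. J. Bannister, S. Cabello, and D. Eppstein. Parameterized complexity of 1-planarity. \emph{Journal of Graph Algorithms and Applications}, 22(1):23--49, 2018. arXiv:1304.5591.

\bibitem{cm} S. Cabello and B. Mohar. Adding one edge to planar graphs makes crossing number and 1-planarity hard. \emph{SIAM Journal on Computing}, 42(5):1803--1829, 2013.

\bibitem{didimo} W. Didimo, G. Liotta, and F. Montecchiani. A survey on graph drawing beyond planarity. \emph{ACM Computing Surveys}, 52(1), 2019.

\bibitem{dfu} C. Dubey, U. Feige, and W. Unger. Hardness results for approximating the bandwidth. \emph{Journal of Computer and System Sciences}, 77(1):62--90, 2011.

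\bibitem{feige} U. Feige. Approximating the bandwidth via volume respecting embeddings. \emph{Journal of Computer and System Sciences}, 60(3):510--539, 2000.

\bibitem{ggjk} M. R. Garey, R. L. Graham, D. S. Johnson, and D. E. Knuth. Complexity results for bandwidth minimization. \emph{SIAM Journal on Applied Mathematics}, 34(3):477--495, 1978.

\bibitem{gj} M. R. Garey and D. S. Johnson. Crossing number is NP-complete. \emph{SIAM Journal on Algebraic and Discrete Methods}, 4(3):312--316, 1983.

\bibitem{gko} T. Gima, Y. Kobayashi, and Y. Okada. Structural parameterizations of $k$-planarity. In \emph{Graph Drawing and Network Visualization (GD 2025)}, 2025. arXiv:2506.10717.

\bibitem{gb} A. Grigoriev and H. L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. \emph{Algorithmica}, 49(1):1--11, 2007.

\bibitem{grohe} M. Grohe. Computing crossing numbers in quadratic time. \emph{Journal of Computer and System Sciences}, 68(2):285--302, 2004.

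\bibitem{ip} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{kow} Y. Kobayashi, Y. Okada, and A. Wolff. Recognizing 2-layer and outer $k$-planar graphs. In \emph{Symposium on Computational Geometry (SoCG 2025)}, 2025. arXiv:2412.04042.

\bibitem{km} V. P. Korzhik and B. Mohar. Minimal obstructions for 1-immersions and hardness of 1-planarity testing. \emph{Journal of Graph Theory}, 72(1):30--71, 2013.

\bibitem{leighton} F. T. Leighton. New lower bound techniques for VLSI. \emph{Mathematical Systems Theory}, 17:47--70, 1984.

\bibitem{schaefersurvey} M. Schaefer. The graph crossing number and its variants: a survey. \emph{Electronic Journal of Combinatorics}, Dynamic Survey DS21.

\bibitem{schaeferpartial} M. Schaefer. Picking planar edges; or, drawing a graph with a planar subgraph. In \emph{Graph Drawing (GD 2014)}, LNCS 8871, pages 13--24, 2014.

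\bibitem{uw} J. C. Urschel and J. Wellens. Testing gap $k$-planarity is NP-complete. \emph{Information Processing Letters}, 169:106083, 2021. arXiv:1907.02104.

\end{thebibliography}
}

\end{document}
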